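\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\qed}{\hfill\rule{2.5mm}{3mm}\par\medskip}
\newcommand{\Proof}{\noindent{\sc Proof. }}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{{\cal L}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{result}[theorem]{Result}

\title{Stability of small blocking sets and of small $1$ mod $p$ sets in PG$(2,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $B$ be a set of at most $1.47q$ points in PG$(2,q)$, $q=p^h$, $p>50$, and let $\delta$ be the number of lines missing $B$. We prove that if $\delta\leq q^2/100$, then $B$ contains all but at most $2\delta/q$ points of a linear blocking set. For $h>1$, the earlier stability theorems for sets of this size required $\delta=O(pq)$. In arbitrary characteristic we obtain stability up to $\delta=q\sqrt q/2$. As a consequence, the stability theorem of Sz\H onyi and Weiner on $k$ mod $p$ multisets extends, for small point sets and $k=1$, from about $q\sqrt q$ exceptional lines to a positive proportion of all lines.
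\end{abstract}

\section{Introduction}

In \cite{SWk}, Sz\H onyi and Weiner studied multisets of PG$(2,q)$, $q=p^h$, that meet all but $\delta$ lines in $k$ mod $p$ points. For $h>2$ and $q>27$, they showed that such a multiset can be repaired by modifying $\lceil\delta/(q+1)\rceil$ points, as long as $\delta$ is below roughly $q\sqrt q$. For general multisets this order of magnitude cannot be exceeded when $q$ is a square.

The most studied sets of this kind are the small blocking sets. A {\it blocking set} is a point set with no {\it $0$-secant}, that is, no line disjoint from it. It is {\it small} if it has fewer than $3(q+1)/2$ points. Blokhuis \cite{B} proved that a small blocking set contains a line when $q$ is a prime. Sz\H onyi \cite{Sz} proved that, for every $q$, a small minimal blocking set meets each line in $1$ mod $p$ points. Examples arise as follows (see \cite{L}, \cite{PP}). Let $q=E^r$ and let $U$ be an $\F_E$-subspace of $\F_q^3$ of dimension $r+1$. The points spanned by the non-zero vectors of $U$ form a {\it linear blocking set}. It has at most $(Eq-1)/(E-1)$ points and meets each line in $1$ mod $E$ points. Hence each of its points lies on a tangent, so it is minimal. For $r=1$ we get the lines.

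The corresponding stability problem asks whether a small set with few $0$-secants becomes a blocking set after adding few points. It goes back to Erd\H os and Lov\'asz \cite{EL}. When $q$ is a prime, Sz\H onyi and Weiner \cite{SWp} solved it for up to $cq^2$ $0$-secants. For $h>1$, their results in \cite{SWb} cover $\delta\leq pq/100$, and also $\delta$ up to the order of $\min(q\sqrt q,\,q^2/(|B|-q))$, where $B$ is the set and $\delta$ is the number of its $0$-secants. So for fixed $p$ and, say, $|B|=1.1q$, only a bounded number of missing points could be recovered. We prove the following two theorems, the second of which is the main result.

\begin{theorem}
\label{allq}
Let $B$ be a point set of ${\rm PG}(2,q)$, $q\geq 9$, having $\delta$ $0$-secants. Assume that $\delta\leq q\sqrt q/2$ and
\begin{equation}
\label{size}
|B|<\frac32\left(q+1-\frac{2\delta}{q}\right).
\end{equation}
Then there is a small minimal blocking set $B'$ such that $s=|B'\setminus B|$ satisfies
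\begin{equation}
\label{sbound}
s\leq \frac{2\delta}{q}\qquad\mbox{and}\qquad s\,(2q+1-|B|-s)\leq\delta .
\end{equation}
\end{theorem}

\begin{theorem}
\label{main}
Let $B$ be a point set of ${\rm PG}(2,q)$, $q=p^h$, $p>50$ prime, having $\delta$ $0$-secants. Assume that $\delta\leq q^2/100$ and that {\rm (\ref{size})} holds. Then there is a linear blocking set $B'$ such that $s=|B'\setminus B|$ satisfies {\rm (\ref{sbound})}.
\end{theorem}

In Theorem \ref{main}, condition (\ref{size}) holds whenever $|B|\leq 1.47q$. So a set of this size that blocks $99$ percent of the lines already contains almost all of a linear blocking set.

\begin{remark}
{\em
The range of $\delta$ in Theorem \ref{main} is optimal up to a constant factor, since the plane has only $q^2+q+1$ lines. The constant $3/2$ is sharp, as the projective triangle shows. The second inequality in (\ref{sbound}) is also sharp. Delete a few points, say $s$, from a line $\ell$, and add $j$ further points of another line through a remaining point of $\ell$. Then $\delta=s(q-j)=s(2q+1-|B|-s)$. For $p<50$ we do not know whether stability holds up to $cq^2$; there we only have Theorem \ref{allq}.}
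\end{remark}

\begin{remark}
{\em
The case $\delta=0$ of Theorem \ref{main} is the linearity conjecture of Sziklai \cite{Szi} for $p>50$. That conjecture is the subject of the recent preprint \cite{Szi2}. We do not use that work, and we claim no novelty for $\delta=0$. Our contribution is the stability statement, which does not follow from a description of the exact blocking sets.}
\end{remark}

In Section 2 we show that, in the dual plane, a large part of $B$ can be completed by a curve of degree at most $2\delta/q$ so that all rational points are covered. When $\delta\leq q\sqrt q/2$, the Hasse--Weil bound forces this curve to be a union of lines. For larger $\delta$, counting points cannot exclude components such as the Hermitian curve. In Section 3 we therefore build the subspace $U$ directly, by an argument that tolerates the loss of a positive proportion of the lines. In Section 4 we return to $1$ mod $p$ sets and codewords.

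\section{The algebraic background}

We work in the dual plane, over the algebraic closure $K$ of $\F_q$. A point of $B$ with coordinate vector $P\in\F_q^3$ becomes the line $P\cdot X=0$, where $X=(X_1,X_2,X_3)$. The $0$-secants become the rational points that lie on none of these lines. Rational points are always represented by vectors of $\F_q^3$, and a line is identified with a $2$-dimensional subspace $L$ of $K^3$. If $t$ is a power of $p$, possibly with negative exponent, then $x^t$ is taken coordinatewise and $L^t=\{x^t:x\in L\}$.

A {\it vector of forms} is a triple of homogeneous polynomials of the same degree. It is {\it primitive} if its entries have no common factor. We often use that if $R$ is primitive and $R'\times R=0$, then $R'$ is a polynomial multiple of $R$. Apart from absolutely irreducible factors, all polynomials have coefficients in $\F_q$. For a triple $Z$ we write $\partial_Z=\sum Z_j\partial_j$.

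\begin{result}[\cite{MR}]
\label{ideal}
Every form vanishing at all rational points can be written as $\det(X,X^q,V)$ for a vector of forms $V$.
\end{result}

\begin{result}[Hasse--Weil, see \cite{HKT}]
\label{weil}
An absolutely irreducible plane curve of degree $c$ over $\F_q$ has at most $q+1+(c-1)(c-2)\sqrt q$ non-singular rational points.
\end{result}

Polynomials as in Result \ref{ideal} are the standard tool for blocking sets, see \cite{B}, \cite{Sz} and \cite{Szi}. A rational line $L$ is spanned by $x$ and $x^q$ for each of its non-rational points $x$. Hence
\begin{equation}
\label{inv}
\mbox{if $\det(X,X^q,V)$ vanishes on $L$, then $V(x)\in L$ for all $x\in L$.}
\end{equation}

The next lemma is a variant of a count of Hefez and Voloch \cite{HV}.

\begin{lemma}
\label{count}
Let $C$ be an irreducible curve of degree $c$ over $K$. Let $G$ be a vector of forms of degree $d$ over $K$, not identically zero on $C$, such that $G\cdot X=G\cdot X^q=0$ on $C$. Then $C$ has at least $c(q+1-d)$ rational points $x$ with $G(x)\neq0$, where $x$ is counted $\mult_xC$ times.
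\end{lemma}

\Proof
On $C$ we have $X\times X^q=fG$, where $f$ is a non-zero homogeneous rational function of degree $q+1-d$. The orders of $f$ at the branches of $C$ add up to $c(q+1-d)$. The entries of $X\times X^q$ vanish simultaneously only at rational points, and there they generate the maximal ideal. So $f$ can have positive order only at a branch centred at a rational point $x$ with $G(x)\neq0$. In that case the order is the multiplicity of the branch.
\qed

\begin{proposition}
\label{Phi}
Assume that $q\geq9$, $\delta\leq q^2/6$ and {\rm (\ref{size})} holds. Then there is a vector of forms $V$, of degree $\kappa$, such that $\mu=V\times X$ is primitive and
$$\Phi=\det(X,X^q,V)=X^q\cdot\mu$$
has the following properties. Here $\LL$ is the set of lines of $B$ dividing $\Phi$, and $s$ is defined by $|\LL|=q+1+\kappa-s$.
\begin{itemize}
\item[(1)] Every component of $\Phi$ contains a rational point at which $\Phi$ is non-singular. In particular, $\Phi$ has no multiple component.
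\item[(2)] The number $s$ satisfies {\rm (\ref{sbound})}, and $\kappa<(q+1-s)/2$.
\item[(3)] The entries of $V$ are $p$-th powers, so $\nabla\Phi=X^q\times V$.
\end{itemize}
\end{proposition}

\Proof
Let $F$ be the product of the linear forms of $B$. There is a non-zero form $N$ of degree $\nu=\lfloor\sqrt{2\delta}\rfloor$ vanishing at the $\delta$ uncovered points, because $\binom{\nu+2}{2}>\delta$. By Result \ref{ideal}, $FN=X^q\cdot(V_1\times X)$ for some $V_1$. Divide $V_1\times X$ by the greatest common divisor of its entries and call the result $\mu$. As $X\cdot\mu=0$, we can write $\mu=V\times X$. Then $\Phi$ divides $FN$. So $\Phi$ is the product of the lines of $\LL$ and a divisor $N_0$ of $N$, and $s=\deg N_0\leq\sqrt{2\delta}$.

At a rational point $x$ we have $\nabla\Phi(x)=x\times V(x)=-\mu(x)$. By Lemma \ref{count} with $G=\mu$, a component of degree $c$ contains at least $c(q-\kappa)$ rational points at which $\Phi$ is non-singular. For a component of $N_0$, these points lie on no line of $\LL$ and on no other component. At most $c(|B|-|\LL|)$ of them lie on the remaining lines of $B$. Summing over the components of $N_0$, we get
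$$\delta\geq s(q-\kappa-|B|+|\LL|)=s(b-s),\qquad\mbox{where } b=2q+1-|B|.$$

Put $t=2\delta/q\leq q/3$. Then $s\leq\sqrt{tq}$, and $b>(q-1+3t)/2$ by (\ref{size}). Suppose that $s>t$. If $t\geq1$, then $b-t>(q-1+t)/2\geq\sqrt{tq}\geq s$, so
$$s(b-s)\geq t(b-t)>tq/2=\delta.$$
If $t<1$, then $b-1>(q-3)/2\geq\sqrt q>s\geq1$, so
$$s(b-s)\geq b-1>(q-3+3t)/2\geq tq/2=\delta.$$
Both are impossible, so (\ref{sbound}) holds. Now $q+1+\kappa-s\leq|B|<\frac32(q+1-s)$ gives the bound on $\kappa$. This proves (2), and (1) follows because $q-\kappa>0$.

For (3) we may assume that $\kappa\geq1$. Consider the inflection polynomial $\det(X,V,\partial_VV)$ of the vector field $V$ (cf.\ \cite{Pe}). By (\ref{inv}), it vanishes on every line of $\LL$. Its degree is $3\kappa<|\LL|$, so it is zero. Let
$$S(Z)=Z\cdot\partial_Z\mu=\det(Z,\partial_ZV,X).$$
By Euler's formula and the previous observation, this quadratic form in $Z$ vanishes on the plane spanned by $X$ and $V$ over $K(X)$. This is the plane $\mu\cdot Z=0$. As $\mu$ is primitive, $\mu\cdot Z$ divides $S$ in $K[X,Z]$. But $S$ has smaller degree in $X$, so $S=0$. Thus the matrix $A=(\partial_j\mu_i)$ is alternating.

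Differentiating $X\cdot\mu=0$ now gives $\mu=AX$. Differentiating once more gives $\sum_jX_j\partial_k\partial_j\mu_i=0$. Since $A$ is alternating, $\partial_k\partial_j\mu_i=0$ whenever two of $i,j,k$ are equal, and the last identity gives the same for distinct indices. So the entries of $A$ are $p$-th powers. Finally, $AX=V'\times X$, where the entries of $V'$ are entries of $A$. We replace $V$ by $V'$, which changes neither $\mu$ nor $\Phi$.
\qed

\begin{remark}
\label{split}
{\em
Suppose that $\Phi$ is a product of rational lines. They cover all rational points, so they correspond to a blocking set $B'$. By Proposition \ref{Phi}, it is minimal and small, and $|B'\setminus B|=s$ satisfies (\ref{sbound}).}
\end{remark}

We will treat $X,X^p,X^{p^2},\dots$ as independent variables. Let $Y_0,\dots,Y_i$ be tuples of variables of the same length. The {\it diagonal} of a polynomial $f(Y_0,\dots,Y_i)$ is
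$$f^*(X)=f(X,X^p,\dots,X^{p^i}).$$
The uniqueness of base $p$ expansions gives the following.

\begin{lemma}
\label{sep}
If $f$ has degree less than $p$ in each of $Y_0,\dots,Y_{i-1}$ and $f^*=0$, then $f=0$. \qed
\end{lemma}

Now let the $Y_j$ be triples. A {\it vector of level $i$} is a primitive triple $T(Y_0,\dots,Y_i)$ of polynomials which is homogeneous in each $Y_j$, and has degree at most $1$ in $Y_j$ for $j<i$. Its derivatives are always taken with respect to the last triple $Y_i=(y_1,y_2,y_3)$. By Euler's formula, there is a polynomial $J(T)$ with
$$\det(T,\partial_ZT,\partial_{Z'}T)=J(T)\det(Y_i,Z,Z').$$

The next lemma adapts to characteristic $p$ the classical computation showing that a map which takes lines to lines is projective.

\begin{lemma}
\label{projective}
Let $p\geq7$, and let $T$ be a vector of level $i$ having degree $d$ in $Y_i$. Assume that $J(T)\neq0$ and $\det(T,\partial_ZT,\partial_Z^2T)=0$ identically. Then there is a non-zero form $g(Y_i)$ of degree at most $3d/(p-3)$ such that
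$$gT=y_1S_1+y_2S_2+y_3S_3,$$
where the $S_j$ are triples of polynomials in $Y_0,\dots,Y_{i-1}$ and $Y_i^p$.
\end{lemma}

\Proof
Write $J=J(T)$ and first put $y_3=1$. Then $T,\partial_1T,\partial_2T$ is a basis over the field of rational functions, with determinant $J$. For $Z=(z_1,z_2,0)$, the assumption says that, modulo $T$, the vector $\partial_Z^2T$ is $\partial_ZT$ times a linear form in $z_1,z_2$. So there are rational functions $\psi_1,\psi_2$ with
$$\partial_j\partial_kT\equiv\psi_j\partial_kT+\psi_k\partial_jT \pmod T,\qquad j,k\in\{1,2\}.$$
It follows that $\partial_jJ=3\psi_jJ$.

Choose $l>0$ with $3l\equiv-1 \pmod p$ and let $R=J^lT$. Then $\partial_j\partial_kR=c_{jk}R$ for some rational functions $c_{jk}$. Computing $\partial_j\partial_1\partial_2R$ in two ways gives $c_{j1}\partial_2R\equiv c_{j2}\partial_1R \pmod R$, so all $c_{jk}$ are zero. Return to homogeneous coordinates. The degree of $R$ in $Y_i$ is $l(3d-3)+d\equiv1\pmod p$. So, by Euler's formula, the second derivatives involving $\partial_3$ vanish too.

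Let $f$ be an $\F_q$-irreducible factor of $J$ with $\partial_jf\neq0$ for some $j$, and let $\varepsilon$ be its exponent in $J$. Since $T$ is primitive, $R=f^{l\varepsilon}R_1$ with $R_1$ not divisible by $f$. Hence $\partial_j^2R=0$ implies $l\varepsilon(l\varepsilon-1)\equiv0\pmod p$. Let $g$ be the product of those $f$ for which $l\varepsilon\equiv1$. For these, $\varepsilon\equiv-3\pmod p$, so $g^{p-3}$ divides $J$. As $J$ has degree at most $3$ in each of $Y_0,\dots,Y_{i-1}$, the polynomial $g$ involves only $Y_i$, and $\deg g\leq 3d/(p-3)$.

All derivatives of $J^l/g$ vanish. Therefore $gT$ has vanishing second derivatives, and its degree in $Y_i$ is $1$ mod $p$. We can take $S_j=\partial_j(gT)$.
\qed

\section{Proofs of Theorems \ref{allq} and \ref{main}}

We keep the notation of Proposition \ref{Phi}.

\medskip
\noindent{\bf Proof of Theorem \ref{allq}:}
Let $C$ be a component of $\Phi$ over $K$ that is not in $\LL$. Its degree satisfies $c\leq s\leq\sqrt q$. We have $X^q\cdot\nabla\Phi=0$ and $C$ is a simple component, so $X^q\cdot\nabla C=0$ on $C$. That is, $C$ is Frobenius non-classical, and we repeat the known degree bound for such curves (cf.\ \cite{BH}).

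By Lemma \ref{count} with $G=\nabla C$, the curve has at least $c(q+2-c)>c^2$ non-singular rational points. By B\'ezout's theorem it equals its conjugate, so it is defined over $\F_q$. Result \ref{weil} gives
$$(c-1)(q+1-c)\leq(c-1)(c-2)\sqrt q,$$
so $c=1$ or $c\geq\sqrt q+1$. Hence $C$ is a rational line, and Remark \ref{split} applies.
\qed

For the rest of this section we assume the conditions of Theorem \ref{main}, so $p\geq53$ and $s\leq q/50$. If $\kappa=0$, then $\Phi$ is the product of the rational lines through the point $V$. In this case $B'$ in Remark \ref{split} is a line and we are done. So let $\kappa\geq1$ and write
$$V=a^E,\qquad E=p^e,\qquad \alpha=\deg a=\kappa/E,$$
with $e\geq1$ as large as possible. The vector $a$ is primitive. Since $E\leq\kappa\leq q/2$, the number $q/E$ is divisible by $p$, and $q\geq p^2$. By (\ref{inv}), $a$ maps every line $L\in\LL$ into $L^{1/E}=L^{q/E}$. We also have
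$$\nabla\Phi=\zeta^E,\qquad\mbox{where }\zeta=X^{q/E}\times a.$$
Let $m(x)$ be the number of lines of $\LL$ through $x$. We call $x$ {\it rich} if $m(x)\geq4$.

\begin{lemma}
\label{rich}
\begin{itemize}
\item[(1)] A line of $\LL$ has at most $(q+\kappa)/E$ points with $m(x)\geq2$. Furthermore, $\kappa\leq q/20$.
\item[(2)] Some entry $H$ of some $a\times\partial_ja$ is non-zero. It has degree less than $2\alpha$, and $m(x)-1\leq E(1+\mult_xH)$ for every point $x$.
\item[(3)] A form of degree at most $q/(2E)$ that vanishes at all rich points is zero.
\end{itemize}
\end{lemma}

\Proof
(1) The singular points of $\Phi$ are the zeros of $\zeta$, which has degree $(q+\kappa)/E$. By Proposition \ref{Phi}(1), $\zeta$ does not vanish on a whole line of $\LL$. This gives the first claim. So each line of $\LL$ has at least $(q+1)(1-\frac{3}{2E})$ rational points lying on no other line of $\LL$. Therefore $|\LL|\leq(q+1)(1+\frac{3}{2E-3})\leq q+1+0.03q$, and $\kappa=|\LL|-q-1+s\leq q/20$.

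(2) If $a\times\partial_ja=0$, then $\partial_ja$ is a polynomial multiple of $a$, hence zero. By the maximality of $e$, this cannot hold for all $j$. Let $\rho$ be the smallest multiplicity at $x$ of an entry of $\zeta$. As $\Phi$ has multiplicity at least $m(x)$ at $x$, we have $E\rho\geq m(x)-1$. Say $x_1\neq0$. Then
$$a=\frac{a_1}{X_1^{q/E}}\,X^{q/E}+a',$$
where $a'$ vanishes to order at least $\rho$ at $x$. The derivatives of $X^{q/E}$ are zero, so $a\times\partial_ja$ vanishes to order at least $\rho-1$.

(3) Let $L\in\LL$ not divide $H$. We have $\sum_{x\in L}(m(x)-1)=q+\kappa-s$. By (2), the zeros of $H$ contribute at most $2E\deg H\leq4\kappa$ to this sum. By (1), the points that are not rich contribute at most $2(q+\kappa)/E\leq0.04q$. The other points contribute at most $E$ each, and at least $q-3\kappa-s-0.04q>q/2$ in total. So $L$ has more than $q/(2E)$ rich points, and the form vanishes on $L$. There are at least $|\LL|-2\alpha>q/(2E)$ such lines.
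\qed

Our next aim is to show that a multiple of $a$ is multilinear in $X,X^E,X^{E^2},\dots$. We do this one power of $p$ at a time.

\begin{definition}
A vector $T$ of level $i$ is a {\em representation} if $T^*=\gamma a$ for a non-zero form $\gamma$. Its {\em degree} is the degree of $T^*$.
\end{definition}

Thus $a$ itself is a representation of level $0$ and degree $\alpha\leq q/(20E)$.

\begin{lemma}
\label{lines}
A representation $T$ of level $i$ maps $L\times L^p\times\dots\times L^{p^i}$ into $L^{1/E}$, for every $L\in\LL$.
\end{lemma}

\Proof
Let $P$ be the coordinate vector of $L$ and let $x,y$ be a basis of $L$. Substitute $Y_j=x^{p^j}+t_jy^{p^j}$ into $P^{1/E}\cdot T$. The resulting polynomial in $t_0,\dots,t_i$ has diagonal $P^{1/E}\cdot T^*(x+ty)=0$. By Lemma \ref{sep} it is zero, and the claim follows by homogeneity.
\qed

\begin{lemma}
\label{step}
If there is a representation of level $i$ and degree $D\leq q/(10E)$, then there is one of level $i+1$ and degree at most $Dp/(p-3)$. Moreover, $J(a)\neq0$.
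\end{lemma}

\Proof
Let $T$ be the representation. Take a rich point $x$ and evaluate $T$ and its derivatives at $(x,x^p,\dots,x^{p^i})$. If $x\in L\in\LL$ and $Z\in L^{p^i}$, then $T$, $\partial_ZT$ and $\partial_Z^2T$ lie in $L^{1/E}$, by Lemma \ref{lines}. So the cubic form
$$W(Z)=\det(T,\partial_ZT,\partial_Z^2T)$$
vanishes on four distinct lines, and hence it is zero. This means that the diagonals of the coefficients of $W$ vanish at all rich points. Their degree is at most $3D$, so they are zero by Lemma \ref{rich}(3). The coefficients have degree at most $3$ in each of $Y_0,\dots,Y_{i-1}$. By Lemma \ref{sep}, $W=0$ identically.

Assume that $J(T)\neq0$, and apply Lemma \ref{projective}. In the $S_j$, replace $Y_i^p$ by a new triple $Y_{i+1}$. Then divide $\sum y_jS_j$ by the greatest common divisor of its entries. We obtain a representation of level $i+1$, of degree at most $D+p^i\deg g\leq D+3D/(p-3)$.

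Now assume that $J(T)=0$. At a rich point $x$, the linear map $Z\mapsto T\times\partial_ZT$ has rank at most $1$. For each $L\in\LL$ through $x$, with coordinate vector $P$, it maps $L^{p^i}$ into $KP^{1/E}$. These one-dimensional spaces are distinct, so the map vanishes on all but at most one of the planes $L^{p^i}$. Hence it is zero. As before, Lemmas \ref{rich}(3) and \ref{sep} give $T\times\partial_ZT=0$ identically. Since $T$ is primitive, $\partial_ZT=0$. So $Y_i$ occurs only through $Y_i^p$, and replacing $Y_i^p$ by $Y_{i+1}$ gives a representation of level $i+1$ and degree $D$.

By Lemma \ref{rich}(2), the second case cannot occur for $T=a$.
\qed

The degree may grow in each step, and the number of steps is not bounded in terms of $p$. The following relation keeps the degree under control.

\begin{lemma}
\label{relation}
Let $T$ be a representation of level $i\geq1$ and degree $D\leq q/(9E)$. Then $T=MY_0$, where $M$ is a $3\times3$ matrix of polynomials in $Y_1,\dots,Y_i$. Furthermore, $\det M^*\neq0$ and
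$$\bigl(\adj(M^*)X^{q/E}\bigr)\times a^E=0 .$$
\end{lemma}

\Proof
If $T^*=\gamma a$, then, with derivatives taken with respect to $X$,
$$\det(T^*,\partial_ZT^*,\partial_{Z'}T^*)=\gamma^3J(a)\det(X,Z,Z')\neq0.$$
So $T$ involves $Y_0$, and we can write $T=MY_0$. The entries of $M^*$ are $p$-th powers, so the same formula gives $\det M^*=\gamma^3J(a)\neq0$.

Let $R=\adj(M^*)X^{q/E}$. If $x\in L\in\LL$ and $\det M^*(x)\neq0$, then $M^*(x)$ maps $L$ onto $L^{1/E}$, by Lemma \ref{lines}. As $x^{q/E}\in L^{1/E}$, we get $R(x)\in L$. Also $V(x)\in L$. So $X\cdot(R\times V)$ vanishes on at least $|\LL|-3D$ lines. This number exceeds its degree, which is at most $2D+q/E+\kappa$. Hence $X\cdot(R\times V)=0$. The entries of $R\times V$ are $p$-th powers, so differentiation gives $R\times V=0$.
\qed

Let $\sigma$ denote raising the coefficients of a polynomial to the $E$-th power.

\begin{proposition}
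\label{multilinear}
We have $q=E^r$ for an integer $r\geq2$. There is a vector $T(Y_0,\dots,Y_{r-2})=MY_0$, linear in each $Y_j$, with the following properties.
\begin{itemize}
\item[(1)] For $L\in\LL$, it maps $L\times L^E\times\dots\times L^{E^{r-2}}$ into $L^{1/E}$.
\item[(2)] The vector $T(X,X^E,\dots,X^{E^{r-2}})$ has degree $D$, where $\alpha\leq D<\frac{q}{E(E-1)}$, and $\Delta(X)=\det M(X^E,\dots,X^{E^{r-2}})$ is non-zero.
\item[(3)] $\adj(M)Y_{r-1}=G\,T^\sigma(Y_1,\dots,Y_{r-1})$ for a polynomial $G(Y_1,\dots,Y_{r-2})$.
\end{itemize}
\end{proposition}

\Proof
Starting from $T_0=a$, we construct representations $T_i$ of level $i$ and degree $D_i\leq q/(10E)$, for $i\leq h-e$. Given $T_{i-1}$, Lemma \ref{step} provides $T_i=M_iY_0$ with
$$D_i\leq\frac{p}{p-3}D_{i-1}\leq\frac{q}{9E}.$$

Let $j=\max(0,i-e)$. The vector $(T_j^*)^E$ is the diagonal of a vector $R$ of level $i$. Indeed, take $R=T_j^\sigma(Y_e,\dots,Y_i)$ if $i\geq e$, and $R=a^\sigma(Y_i^{E/p^i})$ if $i<e$. By Lemma \ref{relation}, the cross product of $\adj(M_i)Y_i^{q/(Ep^i)}$ and $R$ has zero diagonal. It has degree at most $3$ in each of $Y_0,\dots,Y_{i-1}$, so it is zero. As $R$ is primitive, the first vector is a non-zero polynomial multiple of $R$. Comparing degrees, with $Y_k$ given weight $p^k$, we get
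$$ED_j\leq2D_i+q/E.$$
On the other hand, $D_i\leq(\frac{p}{p-3})^eD_j$, that is, $(p-3)^eD_i\leq ED_j$. Hence
$$D_i\leq\frac{q}{E(p-5)}\leq\frac{q}{10E},$$
and the induction continues.

Let $T=T_{h-e}=MY_0$. Its degree is less than $p^{h-e}$, so it does not involve $Y_{h-e}$. Lemmas \ref{relation} and \ref{sep}, the latter in the variables $Y_0,\dots,Y_{h-1}$, give
$$\adj(M)Y_{h-e}=G\,T^\sigma(Y_e,\dots,Y_{h-1})$$
for a non-zero polynomial $G$. Let $I$ be the set of those $j$ for which $T$ involves $Y_j$. Every triple that occurs on the right also occurs on the left. So $j\in I$ implies $j+e\in I$ or $j+e=h-e$. Thus all elements of $I$ are congruent to $h$ mod $e$. As $0\in I$, we get $h=re$ and $I=\{0,e,\dots,(r-2)e\}$.

Rename $Y_{je}$ as $Y_j$. The last displayed identity becomes (3), and (1) is Lemma \ref{lines}. Finally, (2) follows from Lemma \ref{relation} and $D=1+E+\dots+E^{r-2}$.
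\qed

Let $\LL'$ be the set of lines of $\LL$ that do not divide $H\Delta$. Then $|\LL'|\geq|\LL|-5D>0.9q$. We now single out a coordinate vector for each line of $\LL'$. Put
$$\Psi(Y_0,\dots,Y_{r-1})=T^\sigma(Y_1,\dots,Y_{r-1})\times Y_0 .$$

\begin{lemma}
\label{scale}
Each $L\in\LL'$ has a coordinate vector $u_L\in\F_q^3$ with the following property. There is a multilinear form $f$ on $L\times L^E\times\dots\times L^{E^{r-1}}$ such that, on this product,
$$MY_0\times Y_{r-1}=f\,u_L^{1/E},\qquad\Psi=f\,u_L,$$
and
\begin{equation}
\label{cyclic}
f(Y_{r-1}^E,Y_0^E,\dots,Y_{r-2}^E)=f(Y_0,\dots,Y_{r-1})^E .
\end{equation}
\end{lemma}

\Proof
Start with any coordinate vector $P\in\F_q^3$ of $L$. As $L^{E^{r-1}}=L^{1/E}$, Proposition \ref{multilinear}(1) gives $MY_0\times Y_{r-1}=fP^{1/E}$ for a multilinear form $f$. Raising this to the $E$-th power shows that $\Psi=f'P$, where
\begin{equation}
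\label{shift}
f'(Y_{r-1}^E,Y_0^E,\dots,Y_{r-2}^E)=f(Y_0,\dots,Y_{r-1})^E.
\end{equation}
Use coordinates with respect to a rational basis of $L$ and its conjugates. Then $f'$ arises from $f^\sigma$ by the cyclic shift $j\mapsto j+1$ of the indices.

Since $L$ does not divide $\Delta$, for generic $Y_1,\dots,Y_{r-2}$ the matrix $M$ is invertible and maps $L$ onto $L^{1/E}$. By Proposition \ref{multilinear}(3), $T^\sigma(Y_1,\dots,Y_{r-1})$ is then $M^{-1}Y_{r-1}$ times a non-zero scalar depending only on $Y_1,\dots,Y_{r-2}$. So $f$ and $f'$ are proportional non-degenerate bilinear forms in $(Y_0,Y_{r-1})$, and $f'/f$ depends only on $Y_1,\dots,Y_{r-2}$.

The irreducible factors of a multilinear form involve disjoint sets of the $Y_j$. Let $f_0$ be the irreducible factor of $f$ over $K$ that involves $Y_0$, and let $I\subseteq\mathbb{Z}/r\mathbb{Z}$ be its set of indices. By non-degeneracy, $r-1\in I$. So the shift of $f_0^\sigma$ is the irreducible factor of $f'$ involving $Y_0$, and its set of indices is $I+1$. But $f'/f$ does not depend on $Y_0$, so this factor is a constant multiple of $f_0$. Hence $I+1=I$, and $I$ contains all indices. Thus $f'=cf$ for a constant $c$.

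By Lemma \ref{sep}, $f(X,X^E,\dots,X^{E^{r-1}})$ is a non-zero form on $L$. Its degree is less than $q$, so it takes a value in $\F_q^*$ at some rational point. Rescale $P$ so that this value is $1$. Then (\ref{shift}) gives $c=1$, and we let $u_L=P$.
\qed

\begin{lemma}
\label{plane}
Let $x$ be a point with $\Delta(x)\neq0$ that lies on at least two lines of $\LL'$. Then the vectors $u_L$ with $x\in L\in\LL'$ span a $2$-dimensional space over $\F_E$.
\end{lemma}

\Proof
The point $x$ is rational. Define an additive map $\Lambda:\F_q^3\to\F_q^3$ by
$$\Lambda(y)=\sum_{j=0}^{r-1}\Psi(x,\dots,x^{E^{j-1}},y^{E^j},x^{E^{j+1}},\dots,x^{E^{r-1}}).$$
Let $x\in L\in\LL'$ and $y\in L\cap\F_q^3$. By (\ref{cyclic}),
$$\Lambda(y)=\Tr_{\F_q/\F_E}\bigl(f(y,x^E,\dots,x^{E^{r-1}})\bigr)\,u_L .$$
The argument of the trace is an $\F_q$-linear function of $y$. It is not identically zero, because $M(x^E,\dots,x^{E^{r-2}})$ maps $L$ onto $L^{1/E}$. Hence $\Lambda(L\cap\F_q^3)=\F_Eu_L$. The rational vectors of two such lines $L_1,L_2$ generate $\F_q^3$ additively. So the image of $\Lambda$ is $\F_Eu_{L_1}+\F_Eu_{L_2}$, and it contains all the $u_L$ in question.
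\qed

\noindent{\bf Proof of Theorem \ref{main}:}
Let
$$A=\bigcup_{L\in\LL'}\F_E^*u_L,\qquad\mbox{so that}\qquad q<|A|\leq(E-1)(q+\kappa+1).$$

{\it First we show that $A$ is almost closed under addition.} Fix $L\in\LL'$ and $u\in\F_E^*u_L$. For $x\in L$ with $\Delta(x)\neq0$, let $n_x$ be the number of lines of $\LL'\setminus\{L\}$ through $x$. By Lemma \ref{rich}(2), at most $E(\deg\Delta+\deg H)\leq5ED$ other lines of $\LL$ meet $L$ in a zero of $\Delta$. By Proposition \ref{multilinear}(2), $5D(E+1)<q/10$. Therefore
$$\sum_xn_x\geq q+\kappa-s-5D(E+1)\geq\frac78(q+\kappa).$$

Let $(L_1,L_2)$ be an ordered pair of distinct lines of $\LL'\setminus\{L\}$ through such a point $x$. By Lemma \ref{plane}, there is a vector $v\in\F_E^*u_{L_1}$ with $u+v\in\F_E^*u_{L_2}$. Different pairs give different vectors $v$. By Lemma \ref{rich}(1), at most $(q+\kappa)/E$ of the $n_x$ are non-zero. So the Cauchy--Schwarz inequality gives
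$$|A\cap(A+u)|\geq\sum_xn_x(n_x-1)\geq\frac78(q+\kappa)\left(\frac{7E}{8}-1\right)>\frac34|A|,$$
where we used $E\geq53$ and $q\geq53^2$.

{\it Next we show that $U=A-A$ is an $\F_E$-subspace of dimension $r+1$.} The passage from $A$ to a subgroup is a standard argument (cf.\ Fournier \cite{F}). The last inequality holds for every $u\in A$. It implies that $A\subseteq U$, and that $|A\cap(A+z)|>|A|/2$ for every $z\in U$. So for $z,z'\in U$, the sets $A+z$ and $A+z'$ intersect, which means that $z-z'\in U$. Thus $U$ is a subgroup, and it is invariant under $\F_E^*$. Each element of $U$ is a difference of two elements of $A$ in more than $|A|/2$ ways. Hence $q<|U|<2|A|<E^2q$, and so $|U|=Eq$.

{\it Finally we show that $\Phi$ splits into lines.} Let $B'$ be the linear blocking set defined by $U$, and let $F'$ be the product of its linear forms. By Result \ref{ideal}, $F'=\det(X,X^q,V')$, where $\deg V'=|B'|-q-1<q/(E-1)$. Every line of $\LL'$ divides both $F'$ and $\Phi$, so $\det(X,V,V')$ vanishes on it by (\ref{inv}). The degree of this determinant is less than $|\LL'|$, so it is zero. Hence $V'\times X$ is a polynomial multiple of the primitive vector $\mu$, and $\Phi$ divides $F'$.

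So $\Phi$ is a product of rational lines, and the blocking set of Remark \ref{split} is contained in $B'$. Since $B'$ is minimal, the two sets are equal, and (\ref{sbound}) holds for $B'$.
\qed

\section{$1$ mod $p$ sets and codewords of PG$(2,q)$}

If we count all lines that do not meet $B$ in $1$ mod $p$ points, then the superfluous points of $B$ are controlled as well as the missing ones.

\begin{theorem}
\label{onemodp}
Let $B$ be a point set of ${\rm PG}(2,q)$, $q=p^h$, $p>50$. Suppose that exactly $\delta$ lines fail to meet $B$ in $1$ mod $p$ points, that $\delta\leq q^2/100$, and that {\rm (\ref{size})} holds. Then there is a linear blocking set whose symmetric difference with $B$ has $d$ points, where
$$\frac{\delta}{q+1}\leq d\leq\frac{49\,\delta}{48\,q}\qquad\mbox{and}\qquad d(q+2-d)\leq\delta .$$
\end{theorem}

\Proof
The set $B$ has at most $\delta$ $0$-secants. So Theorem \ref{main} gives a linear blocking set $B'$ with $s=|B'\setminus B|\leq2\delta/q$. Then
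$$d=|B|-|B'|+2s<\frac{q+1}{2}+\frac{\delta}{q},$$
and so $q+2-d>0.49q$.

Every line meets $B'$ in $1$ mod $p$ points. Hence each of the $\delta$ exceptional lines meets the symmetric difference, and each line meeting it in exactly one point is exceptional. This gives $d(q+2-d)\leq\delta\leq d(q+1)$. The first inequality yields $d\leq q/49$. Using it again yields $d\leq 49\delta/(48q)$.
\qed

Let $C_1(2,q)$ be the $p$-ary code spanned by the lines of PG$(2,q)$, and let $w(c)$ be the weight of a codeword $c$. The all-one vector ${\bf 1}$ is the sum of all lines, so it is a codeword. The dual of Theorem \ref{onemodp} gives the following.

\begin{corollary}
Let $p>50$, and let $c\in C_1(2,q)$ be such that $c+{\bf 1}$ is a sum of at most $1.47q$ distinct lines. If $w(c)\leq q^2/100$, then $c$ is a linear combination of at most $49w(c)/(48q)$ lines, with coefficients $\pm1$. \qed
\end{corollary}

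\begin{remark}
{\em
These statements do not extend to arbitrary multisets and codewords. For square $q$, the Hermitian curve is a codeword of weight $q\sqrt q+1$ (see \cite{BBW}), and it cannot be covered by fewer than $q-\sqrt q+1$ lines. So the range in \cite{SWk} has the right order of magnitude in general. Theorem \ref{onemodp} shows that this obstruction does not arise from small point sets when $k=1$ and $p>50$.}
\end{remark}

\end{document}
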